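\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{exple}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\SG}{\mathfrak S}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathbf T}
\newcommand{\un}[1]{\underline{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
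\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Stable Leibniz homology as functor homology]{Stable Leibniz homology of matrices as functor homology, in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stable Leibniz homology of $\gl_n(A)$ with coefficients in a strict polynomial functor, over any field, in terms of Hochschild homology and of functor homology over the category of finite sets and injections. We also prove that the Loday--Cuvier theorem holds over every commutative ring, in degrees less than $n$.

\medskip
\noindent\textit{Mathematics Subject Classification}: 17B55, 17A32, 18G15, 20G05.

\noindent\textit{Keywords}: Leibniz homology, functor homology, strict polynomial functors, homological stability.
\end{abstract}

\maketitle
\tableofcontents

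\section*{Introduction}

One of the main uses of functor homology is to compute the stable homology of groups with twisted coefficients. Betley \cite{Betley} showed that the stable homology of general linear groups vanishes on reduced covariant polynomial coefficients. The work of Betley, Suslin and Scorichenko (see \cite{FP}) expresses it as functor homology for bifunctor coefficients, and Djament and Vespa \cite{DV} treated orthogonal and symplectic groups. Much of the strength of these results lies in positive characteristic.

For Lie algebras, Hoffbeck and Vespa \cite{HV} interpreted Leibniz homology as functor homology over an arbitrary commutative ring. However, the central computation of the subject belongs to characteristic zero. This is the theorem of Cuvier \cite{Cuvier} and Loday \cite[Section 10.6]{Loday}: for a unital associative algebra $A$ over a field of characteristic zero,
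$$H^{Leib}_*(\gl_\infty(A))\simeq \TT(sHH_*(A)),$$
where $\TT$ is the tensor module, $HH_*$ is Hochschild homology and $s$ raises degrees by one. Its proof starts from the complete reducibility of tensor representations, which fails in characteristic $p$.

This leads to the following question: what is the stable Leibniz homology of matrices in arbitrary characteristic, and does functor homology compute it when the coefficients are twisted? We prove the following theorem.

\begin{thmA}
Let $A$ be a unital associative algebra over any field, $N$ a left $A$-module and $F$ a homogeneous strict polynomial functor of degree $d$. In degrees less than $n-d$, there is a natural isomorphism
$$H_*^{Leib}(\gl_n(A),F(N^n))\simeq \Tor_*^{\Theta}(\LL(F,N^n),t)\otimes \TT(sHH_*(A)).$$
Here $\Theta$ is the category of finite sets and injections, $t$ is the ground field placed on the empty set, and $\LL(F,N^n)$ is a Loday-type functor made of the derivatives of $F$.
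\end{thmA}

For $d>0$ the Tor factor is a phenomenon of positive characteristic. For the symmetric power $F=S^p$ in characteristic $p$ and $N\neq0$, it is non-zero in infinitely many degrees (Example \ref{Sp}). Thus Betley's vanishing theorem has no analogue for Leibniz homology, and Theorem A gives the exact defect.

With trivial coefficients there is no defect at all, and we need neither a field nor a flatness hypothesis. Let $C(A)$ be the Hochschild complex.

\begin{thmB}
Let $A$ be a unital associative algebra over any commutative ring. There is a natural isomorphism
$$H_*^{Leib}(\gl_\infty(A))\simeq H_*\big(\TT(sC(A))\big).$$
The map $H_r^{Leib}(\gl_n(A))\to H_r^{Leib}(\gl_\infty(A))$ is bijective for $r<n$ and surjective for $r=n$.
\end{thmB}

So the Loday--Cuvier formula holds unchanged over every field. Over the integers we get, for instance, $H_r^{Leib}(\gl_n(\Z))\simeq\Z$ for all $r<n$. The range cannot be improved as stated: surjectivity can fail in degree $n+1$ for every $n$, and injectivity can fail for $r=n=2$ (Remark \ref{sharp}).

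To our knowledge, the closest earlier result outside characteristic zero is the theorem of Loday and Pirashvili \cite{LP} which identifies the second Leibniz homology group of $\mathfrak{sl}_n(A)$ with $HH_1(A)$ for $n\geq5$. In characteristic zero, twisted coefficients were studied for Chevalley--Eilenberg homology by Goodwillie \cite{Goodwillie}. We do not treat coefficients of mixed variance.

The proof compares the Leibniz complex with a complex of diagrams through a trace map, as in the classical argument going back to Loday and Quillen \cite{LQ}. The factors of a Leibniz chain are ordered, so the symmetric groups which occur act freely on diagrams. This makes the homology of the diagrams computable in any characteristic. For the diagrams made of cycles we adapt an argument of Cuvier and Loday. For the others we recognize a Tor functor by its values on projectives, as in \cite{PR,HV}.

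The main difficulty is the kernel of the trace map. We replace complete reducibility by Weyl filtrations. The first non-zero homology group of the kernel would map to an induced module $\nabla(\lambda)$. If $\lambda$ has a negative entry, then all its entries are divisible by the characteristic, so many of them are zero. This leaves enough room to factor the map through a contractible complex, in the whole range $r<n-d$.

Section 1 gathers the results that we use. Section 2 constructs the functor $\LL(F,N^n)$, the complexes of diagrams and the trace maps. In Section 3 we compute the homology of the diagrams and deduce the two theorems from a vanishing statement, which is proved in Section 4.

\bigskip
\noindent\textbf{Notations}:
\begin{itemize}
\item $\kk$ is a commutative ring and undecorated tensor products are over $\kk$;
\item $A$ is a unital associative $\kk$-algebra and $N$ is a left $A$-module;
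\item $V=\kk^n$, $\gl_n(A)=\End(V)\otimes A$ and $W=V\otimes N=N^n$;
\item $\un r=\{1,\dots,r\}$, and $\SG_r$ is the symmetric group;
\item $sC(A)$ is the complex with $A^{\otimes r}$ in degree $r\geq1$ and the Hochschild differential.
\end{itemize}
We always work in one of two settings. Either $\kk$ is a field and $F$ is a homogeneous strict polynomial functor of degree $d$, or $\kk$ is arbitrary, $F$ is the constant functor $\kk$ and $d=0$.

\section{Recollections on Leibniz homology, polynomial functors and functor homology}

\subsection{Leibniz complex}

Let $\g$ be a Lie algebra and $M$ a left $\g$-module. Put $[x,y]=-y\cdot x$ for $x\in M$ and $y\in\g$. The Leibniz homology $H_*^{Leib}(\g,M)$ is the homology of $C_r^{Leib}(\g,M)=M\otimes\g^{\otimes r}$, with differential
$$D(x_0\otimes\dots\otimes x_r)=\sum_{0\leq i<j\leq r}(-1)^j\,x_0\otimes\dots\otimes[x_i,x_j]\otimes\dots\otimes\widehat{x_j}\otimes\dots\otimes x_r,$$
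the bracket being in position $i$. We omit $M$ when it is the trivial module $\kk$.

\begin{lm}\label{trivial}
The diagonal action of $\g$ on $H_*^{Leib}(\g,M)$ is zero.
\end{lm}

\begin{proof}
For $c$ of degree $r$ and $y\in\g$, we have $D(c\otimes y)=Dc\otimes y+(-1)^r\,y\cdot c$.
\end{proof}

\subsection{Strict polynomial functors}

We refer to \cite[Section 2]{FS}. We allow values of infinite dimension, and extend functors to all vector spaces by filtered colimits.

Let $H$ be a strict polynomial functor and $S$ a finite set. The \emph{multilinear part} of $H(V\oplus\bigoplus_{i\in S}U_i)$ is the summand of weight one for the scalars of each $U_i$. We denote by $\partial^SH(V)$ the multilinear part of $H(V\oplus\kk^S)$. In general, the multilinear part is naturally isomorphic to
\begin{equation}\label{multilin}
\partial^SH(V)\otimes\bigotimes_{i\in S}U_i.
\end{equation}
The functor $\partial^S$ is exact. The \emph{contraction}
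$$c_S:H(V)\otimes(V^*)^{\otimes S}\to\partial^SH(V)$$
sends $x\otimes\bigotimes\xi_i$ to the multilinear part of $H(\id,(\xi_i)_{i\in S})(x)$. It is natural in $H$.

Write $\Gamma^\nu=\Gamma^{\nu_1}\otimes\dots\otimes\Gamma^{\nu_l}$ for a tensor product of divided powers. We call $H$ \emph{divided} if it is a direct sum of functors $\Gamma^\nu$. Every homogeneous functor is a quotient of a divided functor of the same degree. The exponential formula for divided powers shows that divided functors are preserved by tensor products, by $\partial^S$ and by $H\mapsto H(-\otimes N)$.

\subsection{Weyl filtrations}

Here $\kk$ is a field and $G$ is the group scheme $GL(V)$. All $G$-modules are rational. We write a weight $\lambda\in\Z^n$ as $\lambda^+-\lambda^-$, where $\lambda^+$ and $\lambda^-$ are non-negative with disjoint supports, and we denote by $|\lambda^\pm|$ the sum of the entries. We use four classical facts.

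\begin{enumerate}
\item[(W1)] For $\lambda$ dominant, the induced module $\nabla(\lambda)$ has a simple socle, of highest weight $\lambda$, and every simple module is such a socle \cite[II.2]{Jantzen}. Hence a morphism to $\nabla(\lambda)$ which vanishes on the $\lambda$-weight space is zero.
\item[(W2)] If a finite-dimensional module $M$ has a Weyl filtration, then $\Ext^i_G(M,\nabla(\lambda))=0$ for $i>0$, and $\dim\Hom_G(M,\nabla(\lambda))$ is the coefficient of the Weyl character of $\lambda$ in the character of $M$ \cite[II.4.13, II.4.19]{Jantzen}.
\item[(W3)] The module $\Gamma^\nu(V)\otimes(V^*)^{\otimes b}$ has a Weyl filtration, being a tensor product of Weyl modules \cite[II.4.21]{Jantzen}.
\item[(W4)] In characteristic zero, consider the tensors in $V^{\otimes a}\otimes(V^*)^{\otimes b}$ killed by every pairing of a factor $V$ with a factor $V^*$. They form a sum of simple modules whose highest weights satisfy $|\lambda^+|=a$ and $|\lambda^-|=b$ \cite[Section 1]{Koike}.
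\end{enumerate}

\subsection{Functor homology}

Let $t$ be the covariant functor on $\Theta$ with $t(\emptyset)=\kk$ and $t(S)=0$ otherwise. It is the cokernel of $\kk\Theta(\un1,-)\to\kk\Theta(\emptyset,-)$. So, for a contravariant functor $T$,
$$T\otimes_\Theta t=\operatorname{coker}\big(T(\un1)\to T(\emptyset)\big).$$
A homological functor of $T$ which has this value in degree zero and vanishes on projectives in positive degrees is isomorphic to $\Tor_*^\Theta(T,t)$; see \cite[Section 1.2]{HV}.

We also need a lemma on the simplicial category $\Delta$. Let $X$ be a semi-simplicial set, augmented by a point $X_{-1}$. An \emph{extra degeneracy} is a family of maps $\eta:X_q\to X_{q+1}$, for $q\geq-1$, such that $d_{q+1}\eta=\id$ and $d_i\eta=\eta d_i$ for $0\leq i\leq q$. For a simplicial module $C$, let $X\cdot C$ be the complex with terms $\kk[X_q]\otimes C_q$ and differential $\sum(-1)^id_i\otimes d_i$.

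\begin{lm}\label{models}
If $X$ has an extra degeneracy, the projection $X\cdot C\to C$ is a chain homotopy equivalence.
\end{lm}

\begin{proof}
The projection is obtained by applying $C\otimes_\Delta-$ to the map
$$\Z[X_\bullet\times\Delta([\bullet],-)]\to\Z[\Delta([\bullet],-)]$$
of complexes of projective functors. The simplex $\Delta([\bullet],[m])$ has an extra degeneracy, which appends the vertex $m$. Its product with $X$ therefore has one too. So both complexes are projective resolutions of the constant functor $\Z$, and the map is a homotopy equivalence.
\end{proof}

\begin{obs}\label{split}
A complex $Z$ is contractible if and only if $\Hom(E,Z)$ is acyclic for every module $E$. It follows that $Z$ is contractible if it has a filtration, finite and split in each degree, with contractible quotients.
\end{obs}

\section{Functorial constructions associated to a polynomial functor}

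\subsection{Loday-type functor}

\begin{defi}
For a finite set $S$, let $\LL(F,W)(S)$ be the multilinear part of $F(W\oplus W^S)$ with respect to the copies of $W$ indexed by $S$. For $S'\subset S$, the \emph{folding map} $\LL(F,W)(S)\to\LL(F,W)(S')$ is induced by adding the copies indexed by $S\setminus S'$ to the first copy. With the action of bijections, this defines a contravariant functor $\LL(F,W)$ on $\Theta$.
\end{defi}

By \eqref{multilin}, we have $\LL(F,W)(S)\simeq\partial^SF(W)\otimes W^{\otimes S}$. Since $W=V\otimes N$, the algebra $A$ acts on each factor indexed by $S$. If $F$ is constant, $\LL(F,W)$ vanishes on non-empty sets.

For endomorphisms $Y_1,\dots,Y_m$ of $W$ and $x\in F(W)$, let
$$\delta(Y_1,\dots,Y_m)x\in\LL(F,W)(\un m)$$
be the multilinear part of $F(\id,Y_1,\dots,Y_m)(x)$. The action of $\End(W)$, hence of $\gl_n(A)$, on $F(W)$ is defined by $F(1+\varepsilon Y)x=x+\varepsilon\,Y\cdot x$ with $\varepsilon^2=0$. Composing $(\id,Y_1,\dots,Y_m)$ with $1+\varepsilon Y$ and taking the coefficient of $\varepsilon$ gives
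\begin{equation}\label{rule}
\begin{split}
\delta(Y_1,\dots,Y_m)(Y\cdot x)={}&\sum_{i=1}^m\delta(Y_1,\dots,Y_iY,\dots,Y_m)x\\
&+\varphi\big(\delta(Y_1,\dots,Y_m,Y)x\big),
\end{split}
\end{equation}
where $\varphi$ folds the last copy.

\subsection{Complexes of diagrams}

\begin{defi}
A \emph{diagram} on $\un r$ is a map $\sigma:J\to\{0\}\cup\un r$, defined on a subset $J\subset\un r$, such that each element of $\un r$ has at most one preimage.
\end{defi}

We call the elements of $\un r$ vertices and draw an edge $i\to\sigma(i)$ for each $i\in J$. The vertices are partitioned into components of three kinds, each with $q\geq1$ vertices:
\begin{itemize}
\item \emph{cycles} $i_1\to\dots\to i_q\to i_1$;
\item \emph{strands} $i_1\to\dots\to i_q\to0$;
\item \emph{open paths} $i_1\to\dots\to i_q$, with $i_q\notin J$.
\end{itemize}
Let $\St(\sigma)$ and $\Op(\sigma)$ be the sets of strands and of open paths. There are $r-|J|$ open paths.

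\begin{defi}
For $\ell\geq0$, put
$$P^\ell_r=\bigoplus_\sigma\LL(F,W)(\St(\sigma))\otimes\End(V)^{\otimes\Op(\sigma)}\otimes A^{\otimes r},$$
where $\sigma$ runs over the diagrams on $\un r$ with $\ell$ open paths.
\end{defi}

We regard the factor $a_i\in A$ as a label on the vertex $i$. An edge $u\to v$ with $u\neq v$ is \emph{collapsed} as follows.
\begin{itemize}
\item If $v\neq0$, merge $u$ and $v$ into a vertex labelled $a_ua_v$. In the order of the vertices, it takes the place of the smaller of the two.
\item If $v=0$, delete $u$ and let $a_u$ act on the copy of $W$ indexed by its strand. If $u$ was the only vertex of this strand, then fold that copy.
\end{itemize}
The remaining vertices are renumbered in order. The differential $D$ of $P^\ell$ is the sum of all collapses, with the sign $(-1)^v$ if $u<v$ and $(-1)^{u+1}$ if $u>v$.

\begin{obs}\label{signs}
Attach an anticommuting symbol $\epsilon_i$ to each vertex, and the product $\epsilon_1\cdots\epsilon_r$ to each diagram on $\un r$. Then the signs above are given by the rules
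$$\epsilon_u\epsilon_v\,\omega\mapsto\epsilon_w\,\omega\quad(v\neq0),\qquad\epsilon_u\,\omega\mapsto\omega\quad(v=0),$$
where $w$ is the merged vertex. These rules do not involve the order of the vertices. They show that successive collapses anticommute, so $D^2=0$. If the symbols of a cycle or strand $u_0\to\dots\to u_q\to$ are written first and in this order, then the edge leaving $u_i$ is collapsed with the sign $(-1)^i$.
\end{obs}

We write $P=P^0$. For $F$ the constant functor $\kk$ we denote this complex by $P(A)$. It involves only cycles, so $P_r(A)=\kk[\SG_r]\otimes A^{\otimes r}$.

\subsection{Trace maps}

From now on, $C^{Leib}$ stands for $C^{Leib}_*(\gl_n(A),F(W))$. Consider a chain
$$c=x\otimes(X_1\otimes a_1)\otimes\dots\otimes(X_r\otimes a_r),\qquad X_i\in\End(V).$$
For a component $\gamma$ of a diagram, with successive vertices $i_1,\dots,i_q$, put $X_\gamma=X_{i_1}\cdots X_{i_q}$.

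\begin{defi}
The trace map $\Tr^\ell:C^{Leib}\to P^\ell$ sends $c$ to the element whose $\sigma$-component is
$$\prod_{\gamma\text{ cycle}}\tr(X_\gamma)\cdot\delta\big((X_\gamma\otimes1)_{\gamma\in\St(\sigma)}\big)x\otimes\bigotimes_{\gamma\in\Op(\sigma)}X_\gamma\otimes(a_1\otimes\dots\otimes a_r).$$
We write $\Tr=\Tr^0$.
\end{defi}

\begin{lm}
The map $\Tr^\ell$ is a $GL(V)$-equivariant morphism of complexes.
\end{lm}

\begin{proof}
Equivariance is clear. Fix a diagram $\tau$ on $\un{r-1}$ and consider the $\tau$-component of $\Tr^\ell(Dc)$.

For $1\leq i<j$, the bracket of the $i$th and $j$th factors is $X_iX_j\otimes a_ia_j-X_jX_i\otimes a_ja_i$. There is exactly one diagram which gives $\tau$ by collapsing an edge $i\to j$, and exactly one for an edge $j\to i$. They account for these two terms, with the signs $(-1)^j$ and $(-1)^{j+1}$.

The term of $Dc$ indexed by $(0,j)$ contains $(X_j\otimes a_j)\cdot x$ with the sign $(-1)^{j+1}$. A diagram which gives $\tau$ by collapsing $j\to0$ is obtained either by adding $j$ at the end of a strand of $\tau$, or by adding $j$ as a new strand. These diagrams account for the terms of \eqref{rule}. Hence $\Tr^\ell(Dc)=D\Tr^\ell(c)$.
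\end{proof}

There is a second description of the trace, in one degree at a time. Define a strict polynomial functor of degree $d+r$ by
$$\Phi_r(V)=F(V\otimes N)\otimes V^{\otimes r}\otimes A^{\otimes r}.$$

\begin{lm}\label{contraction}
There are equivariant identifications
$$C_r^{Leib}=\Phi_r(V)\otimes(V^*)^{\otimes r},\qquad P_r^\ell=\bigoplus_{J\subset\un r,\ |J|=r-\ell}\partial^J\Phi_r(V)\otimes(V^*)^{\otimes(\un r\setminus J)},$$
under which $\Tr^\ell$ has components $c_J\otimes\id$.
\end{lm}

\begin{proof}
The first one comes from $\End(V)=V\otimes V^*$. In the multilinear part of $\Phi_r(V\oplus\kk^J)$, the basis vector of index $i\in J$ occurs either in the factor $F$ or in the $j$th factor of the tensor power. Put $\sigma(i)=0$ or $\sigma(i)=j$ accordingly. This decomposes $\partial^J\Phi_r(V)$ along the diagrams with domain $J$.

A factor $V$ is left at the first vertex of each strand and of each open path. For a strand, we combine it with the factor $N$ given by \eqref{multilin} to form $W$. For an open path, we combine it with the factor $V^*$ of the last vertex to form $\End(V)$. The description of $\Tr^\ell$ follows from $(v\otimes\xi)(v'\otimes\xi')=\xi(v')\,v\otimes\xi'$.
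\end{proof}

\section{Homology of the complex of diagrams}

We treat the cycles first, then the strands. We then state the comparison with Leibniz homology and deduce the main theorems.

\subsection{Cycles and Hochschild homology}

The diagrams $1\to2\to\dots\to r\to1$ span a subcomplex of $P(A)$, equal to $sC(A)$. Placing the vertices of one diagram after those of another defines a morphism of complexes $P(A)\otimes P(A)\to P(A)$. We obtain an inclusion $\TT(sC(A))\subset P(A)$.

\begin{prop}\label{cycles}
Over any commutative ring, this inclusion is a chain homotopy equivalence.
\end{prop}

\begin{proof}
Let $P^+$ be the part of $P(A)$ of positive degree. We first show that
$$Z=P^+/\big(sC(A)\otimes P(A)\big)$$
is contractible. Filter $P^+$ by the number $e$ of vertices outside the cycle which contains the vertex $1$. Write this cycle as $1=u_0\to u_1\to\dots\to u_q\to u_0$.

Let $X_q$ be the set of total orders on $\{u_1,\dots,u_q\}\sqcup\un e$ which extend the order of $\un e$. The face $d_0$ deletes $u_1$ and the face $d_q$ deletes $u_q$. For $0<i<q$, the face $d_i$ replaces $u_i$ and $u_{i+1}$ by the smaller of the two. Adding $u_{q+1}$ as a new smallest element is an extra degeneracy of $X$.

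By Observation \ref{signs}, the $e$th graded piece of $P^+$ is, up to a shift, $(X\cdot C(A))\otimes P_e(A)$. The inclusion of $sC(A)\otimes P_e(A)$ is a section of the projection of Lemma \ref{models}. It is therefore a homotopy equivalence, split in each degree, and its cokernel is contractible. Observation \ref{split} shows that $Z$ is contractible.

Now consider the decreasing sequence of subcomplexes of $P(A)$
$$\bigoplus_{i<j}sC(A)^{\otimes i}\ \oplus\ \big(sC(A)^{\otimes j}\otimes P(A)\big),\qquad j\geq0.$$
It starts with $P(A)$ and, in each degree, ends with $\TT(sC(A))$. Its quotients $sC(A)^{\otimes j}\otimes Z$ are contractible. All the inclusions are split in each degree, since they come from subsets of diagrams. We conclude by Observation \ref{split}.
\end{proof}

\subsection{Strands and functor homology}

In this subsection $\kk$ is a field. For a contravariant functor $T$ on $\Theta$, put
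$$R_r(T)=\bigoplus_\sigma T(\St(\sigma)),$$
where $\sigma$ runs over the diagrams on $\un r$ made of strands only. The vertices carry no labels. The differential is the signed sum of the collapses, where the functoriality of $T$ is used when a strand disappears.

\begin{prop}\label{tor}
There is a natural isomorphism $H_*(R(T))\simeq\Tor_*^\Theta(T,t)$.
\end{prop}

\begin{proof}
The complex $R(T)$ is exact in $T$, commutes with direct sums, and satisfies $H_0(R(T))=T\otimes_\Theta t$. It remains to consider the projective generators $T=\kk\Theta(-,S)$. Then $R(T)$ has a basis of diagrams whose strands have distinct colours in $S$.

If $S$ is empty, the complex is concentrated in degree zero. Otherwise fix a colour. Let $h$ add a new smallest vertex $w$ at the end of the strand of this colour, creating that strand if it is absent. On symbols, $h$ is left multiplication by $\epsilon_w$.

In $Dh(x)$, the collapse of $w\to0$ gives $x$. If the strand was present and ended with $u$, the collapse of $u\to w$ leaves a smallest vertex at its end. This term cancels the term of $hD(x)$ coming from $u\to0$. All other collapses anticommute with $h$. Hence $Dh+hD=\id$.
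\end{proof}

For $m,e\geq0$, we define an auxiliary complex $Q^{m,e}(A,N)$. It is a direct sum indexed by the following data: $m$ numbered strands, of lengths $q_1,\dots,q_m\geq1$, and a total order on the union of their vertices and of $\un e$ which extends the order of $\un e$. The corresponding summand is $\bigotimes_i(A^{\otimes q_i}\otimes N)$, in degree $\sum q_i$. The differential is the sum of the collapses which do not delete a strand, with the signs of Observation \ref{signs}. The group $\SG_m$ acts by renumbering the strands. It acts freely on the indexing data, so the terms of $Q^{m,e}(A,N)$ are free $\kk[\SG_m]$-modules.

\begin{lm}\label{resolution}
Forgetting the order and multiplying the labels into $N$ gives a quasi-isomorphism $Q^{m,e}(A,N)\to(sN)^{\otimes m}$.
\end{lm}

\begin{proof}
Let $B$ be the bar resolution of $N$, the simplicial module with $B_q=A^{\otimes(q+1)}\otimes N$. Forgetting the positions of the vertices of the last strand gives a morphism of complexes
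$$Q^{m,e}(A,N)\to Q^{m-1,e}(A,N)\otimes sB.$$
By induction on $m$, it suffices to show that it is a quasi-isomorphism. Filter both sides by the number of vertices of the other strands.

On graded pieces, the morphism is a direct sum of projections $X\cdot B\to B$. Here $X_q$ is the set of total orders on $\{u_0,\dots,u_q\}\sqcup E$ which extend the order of a fixed set $E$. The face $d_i$ replaces $u_i$ and $u_{i+1}$ by the smaller of the two for $i<q$, and $d_q$ deletes $u_q$. Adding $u_{q+1}$ as a new smallest element is an extra degeneracy, so Lemma \ref{models} applies.
\end{proof}

\begin{prop}\label{strands}
There is a quasi-isomorphism
$$R(\LL(F,W))\otimes P(A)\to P,$$
which labels the vertices of the strands by $1\in A$ and places the cycles after them.
\end{prop}

\begin{proof}
This map is a morphism of complexes. Filter both sides by $m+e$, where $m$ is the number of strands and $e$ is the number of vertices on cycles. The graded complexes split according to $(m,e)$. Write
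$$\LL(F,W)(\un m)=N^{\otimes m}\otimes Y_m,\qquad Y_m=V^{\otimes m}\otimes\partial^{\un m}F(W).$$
The map in bidegree $(m,e)$ is obtained from the inclusion
$$Q^{m,0}(\kk,N)\to Q^{m,e}(A,N)$$
by applying $(-\otimes_{\SG_m}Y_m)\otimes P_e(A)$. By Lemma \ref{resolution}, this inclusion is a quasi-isomorphism of bounded below complexes of free $\kk[\SG_m]$-modules. It is thus an equivariant homotopy equivalence, and the result follows.
\end{proof}

\subsection{Stable Leibniz homology as functor homology}

\begin{thm}\label{comparison}
The map $\Tr:H_r^{Leib}(\gl_n(A),F(W))\to H_r(P)$ is bijective for $r<n-d$ and surjective for $r=n-d$.
\end{thm}

This follows from Proposition \ref{vanishing} below and the long exact sequence in homology.

\begin{proof}[Proof of Theorems A and B]
Over a field, Propositions \ref{cycles}, \ref{tor} and \ref{strands} and the K\"unneth formula give
$$H_*(P)\simeq\Tor_*^\Theta(\LL(F,W),t)\otimes\TT(sHH_*(A)).$$
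With Theorem \ref{comparison}, this is Theorem A. For trivial coefficients, the complex $P(A)$ does not depend on $n$, and the trace commutes with the inclusions $\gl_n(A)\subset\gl_{n+1}(A)$. So Theorem B follows from Theorem \ref{comparison} and Proposition \ref{cycles}.
\end{proof}

The Tor factor can be computed from the homology of symmetric groups. By Lemma \ref{resolution}, $Q^{m,0}(\kk,\kk)$ is a shifted free resolution of the sign representation. Filtering $R(T)$ by the number of strands therefore gives a spectral sequence
$$E^1_{m,q}=H_q(\SG_m,T(\un m)\otimes\sgn)\Longrightarrow\Tor^\Theta_{m+q}(T,t).$$
On the row $q=0$, the differential is the alternating sum of the maps $T(\un m)\to T(\un m\setminus\{i\})$.

\begin{exple}\label{Sp}
Let $\kk$ have characteristic $p>0$ and $F=S^p$. Then $\LL(F,W)(\un m)=S^{p-m}W\otimes W^{\otimes m}$, and only the column $m=p$ has terms with $q>0$. For $p$ odd, the bottom row is the Koszul complex, which is exact. For $p=2$, it is $S^2W\to W^{\otimes2}\to S^2W$, whose only homology is the Frobenius twist $W^{(1)}$, on the left.

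In a monomial basis of $W^{\otimes p}$, the non-diagonal monomials have stabilizers of order prime to $p$, so they do not contribute for $q>0$. We obtain an isomorphism of vector spaces
$$\Tor_r^\Theta(\LL(S^p,W),t)\simeq H_{r-p}(\SG_p,\sgn)\otimes W^{(1)}.$$
This is $W^{(1)}$ if $r\geq2p-2$ and $r\equiv0,1\pmod{2p-2}$, and zero otherwise. By Theorem A, the Poincar\'e series of $H_*^{Leib}(\gl_n(\kk),S^p(\kk^n))$ agrees in degrees less than $n-p$ with
$$\frac{n\,z^{2p-2}(1+z)}{(1-z^{2p-2})(1-z)}.$$
\end{exple}

\begin{rem}\label{sharp}
We justify the two claims on the range in Theorem B.

Let $\kk$ be a field and let $A$ have a basis $1,w_1,\dots,w_{n+1}$ with $w_iw_j=0$. In the part of $P(A)$ which is multilinear in the $w_i$, every element of degree $n+1$ is closed. Consider the linear form on these elements given by
$$\sigma\otimes w_{\tau(1)}\otimes\dots\otimes w_{\tau(n+1)}\mapsto\sgn(\sigma)\sgn(\tau).$$
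It vanishes on boundaries, because the two collapses next to a vertex labelled $1$ contribute with opposite signs. It vanishes on the image of $\Tr$, because $\Lambda^{n+1}V=0$. So stabilization is not surjective in degree $n+1$.

For $\kk=A=\Z$, the cycle $E_{12}\otimes E_{12}$ spans its weight space in $C_2^{Leib}(\gl_2(\Z))$. The chains of degree $3$ of this weight have two factors $E_{12}$ and one diagonal factor, and their boundaries span $2\Z\cdot E_{12}\otimes E_{12}$. This gives a class of order $2$, which dies in $H_2^{Leib}(\gl_\infty(\Z))\simeq\Z$.
\end{rem}

\section{Vanishing of the homology of the kernel of the trace}

Let $K$ be the kernel of $\Tr:C^{Leib}\to P$. It remains to prove the following statement.

\begin{prop}\label{vanishing}
The map $\Tr$ is surjective in degrees $r\leq n-d$, and $H_r(K)=0$ for $r<n-d$.
\end{prop}

There are four steps. We first contract the complexes $P^\ell$ for $\ell>0$. We then show that morphisms from $C_r^{Leib}$ to $\nabla(\lambda)$ factor uniquely through a trace map when $\lambda$ has enough zero entries. This proves the proposition over a field. A universal complex of projective functors finally gives the case of an arbitrary ring.

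\subsection{Diagrams with open paths}

\begin{lm}\label{open}
For $\ell>0$, the complex $P^\ell$ has a $GL(V)$-equivariant contracting homotopy.
\end{lm}

\begin{proof}
Let $\widetilde P$ be the analogous complex in which the open paths are numbered from $1$ to $\ell$. Then $P^\ell$ is the complex of $\SG_\ell$-coinvariants of $\widetilde P$. In degree $r$, let $h$ add the vertex $r+1$, labelled $1\in A$, at the end of the first open path, with the sign $(-1)^{r+1}$. The factor $\End(V)$ of this path is unchanged. Collapsing the new edge gives the identity, and the other collapses anticommute with $h$. So $Dh+hD=\id$.

The map $h$ commutes with $GL(V)$, but not with $\SG_\ell$. Since $\SG_\ell$ acts freely on the numberings, we have $\widetilde P_r\simeq\kk[\SG_\ell]\otimes P^\ell_r$. Starting from $h'_{-1}=0$, let $h'_r$ be the $\SG_\ell$-equivariant map which agrees with $h(\id-h'_{r-1}D)$ on $1\otimes P_r^\ell$. By induction, $\id-h'_{r-1}D$ is equivariant and takes its values in the kernel of $D$. Hence $Dh'_r=\id-h'_{r-1}D$. So $h'$ is a contraction which commutes with both groups, and it descends to $P^\ell$.
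\end{proof}

\subsection{Factorization through the trace}

\begin{lm}\label{weight}
Let $\lambda\in\Z^n$ and $\ell=|\lambda^-|$. If $\lambda$ has at least $r-\ell$ zero entries, then $\Tr^\ell:C_r^{Leib}\to P_r^\ell$ is surjective on $\lambda$-weight spaces. In particular, $\Tr$ is surjective in degrees $r\leq n-d$.
\end{lm}

\begin{proof}
We use Lemma \ref{contraction}. The weights of $\partial^J\Phi_r(V)$ are non-negative, and there are exactly $\ell$ factors $V^*$. So the $\lambda$-weight space of $P^\ell_r$ is spanned by elements
$$y\otimes\bigotimes_{i\notin J}\xi_i,$$
where $y\in\partial^J\Phi_r(V)$ has weight $\lambda^+$ and the $\xi_i$ are coordinate forms with indices in the support of $\lambda^-$.

Let $V_+$ be the coordinate subspace given by the support of $\lambda^+$, so that $y\in\Phi_r(V_+\oplus\kk^J)$. Since $|J|=r-\ell$, we can identify $\kk^J$ with a coordinate subspace of $V$ on which $\lambda$ is zero. Then $y$ becomes an element $\tilde y$ of $\Phi_r(V)$. For $i\in J$, let $\xi_i$ be the corresponding coordinate form.

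The $J$-component of $\Tr^\ell(\tilde y\otimes\xi_1\otimes\dots\otimes\xi_r)$ is the given element. Any other subset of the same cardinality contains an index $i\notin J$. Its component is zero, because $\xi_i$ vanishes on $V_+\oplus\kk^J$.

For the last assertion, the weights of $P$ are non-negative with sum $d$, so they have at least $n-d$ zero entries.
\end{proof}

\begin{lm}\label{factor}
Let $\kk$ be a field, $\lambda$ a dominant weight and $\ell=|\lambda^-|$. Suppose that $F$ is divided and that $\lambda$ has at least $r-\ell$ zero entries. Then composition with $\Tr^\ell$ is a bijection
$$\Hom_G(P_r^\ell,\nabla(\lambda))\to\Hom_G(C_r^{Leib},\nabla(\lambda)).$$
\end{lm}

\begin{proof}
If $r<\ell$, neither module has the weight $\lambda$, and both sides are zero by (W1). Assume $r\geq\ell$. Injectivity follows from (W1) and Lemma \ref{weight}.

The functor $\Phi_r$ is divided and contractions are natural. By Lemma \ref{contraction}, $\Tr^\ell$ is therefore, in degree $r$, a direct sum of maps
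\begin{equation}\label{piece}
\Gamma^\nu(V)\otimes(V^*)^{\otimes r}\to\bigoplus_{|J|=r-\ell}\partial^J\Gamma^\nu(V)\otimes(V^*)^{\otimes\ell}.
\end{equation}
It suffices to show that the dimension of $\Hom_G(-,\nabla(\lambda))$ on the source of \eqref{piece} is at most its dimension on the target. Both modules have Weyl filtrations by (W3), and their characters do not depend on the field. By (W2), we may check this inequality in characteristic zero.

There $\nabla(\lambda)$ is simple and $\Gamma^\nu$ is a direct summand of a tensor power. Let $f:V^{\otimes a}\otimes(V^*)^{\otimes b}\to\nabla(\lambda)$ be a morphism with $b>\ell$. By (W4), it vanishes on the common kernel of the pairings. By complete reducibility, it is a sum of morphisms which each factor through a pairing. We repeat this until $\ell$ factors $V^*$ remain. Thus every morphism from the source of \eqref{piece} to $\nabla(\lambda)$ factors through \eqref{piece}, which proves the inequality.
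\end{proof}

\subsection{Vanishing over a field}

\begin{proof}[Proof of Proposition \ref{vanishing} over a field]
By Lemma \ref{weight}, the sequences
\begin{equation}\label{ses}
0\to K_j\to C_j^{Leib}\to P_j\to0
\end{equation}
are exact for $j\leq n-d$. In these degrees, $K_j$ is therefore an exact functor of $F$. Choose an exact sequence $0\to F''\to F'\to F\to0$ with $F'$ divided of degree $d$. If the result holds for $F'$, then $H_r(K(F))$ embeds in $H_{r-1}(K(F''))$ for $r<n-d$. By induction on $r$, it is enough to treat divided functors.

Assume that $F$ is divided, and that $r<n-d$ is the smallest degree with $H_r(K)\neq0$. Call a $G$-module $M$ \emph{acyclic} if $\Ext_G^i(M,\nabla(\lambda))=0$ for all $i>0$ and all dominant $\lambda$. The kernel of a surjection between acyclic modules is acyclic. The modules $C_j^{Leib}$ and $P_j$ are acyclic by Lemma \ref{contraction}, (W2) and (W3). By \eqref{ses}, so is $K_j$ for $j\leq n-d$.

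Let $Z_j$ be the kernel of $D$ on $K_j$. By the choice of $r$, the sequences
\begin{equation}\label{closed}
0\to Z_j\to K_j\to Z_{j-1}\to0
\end{equation}
are exact for $0\leq j\leq r$, with $Z_{-1}=0$. Hence these $Z_j$ are acyclic.

The module $C_r^{Leib}$ is a direct sum of copies of finitely many finite-dimensional modules. So $G$ acts on its subquotient $H_r(K)$ through a finite-dimensional algebra, and $H_r(K)$ has a simple quotient. By (W1), we get a dominant weight $\lambda$ of $H_r(K)$ and a non-zero morphism $H_r(K)\to\nabla(\lambda)$. We regard it as a morphism on $Z_r$. Since $Z_{r-1}$ and $P_r$ are acyclic, \eqref{closed} and \eqref{ses} allow us to extend it to
$$f:C_r^{Leib}\to\nabla(\lambda),\qquad\text{with }f(Z_r)\neq0\text{ and }f(DK_{r+1})=0.$$
Put $\ell=|\lambda^-|$. The entries of $\lambda$ have sum $d$, so $|\lambda^+|=d+\ell$.

\emph{First case: $\ell=0$.} Then $\lambda$ has at least $n-d>r$ zero entries. By Lemma \ref{factor}, $f$ factors through $\Tr$. So it vanishes on $K_r$, a contradiction.

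\emph{Second case: $\ell>0$.} Then $\lambda$ is not a weight of $P$. The complexes $K$ and $C^{Leib}$ thus agree in weight $\lambda$, and $\lambda$ is a weight of $H_r^{Leib}(\gl_n(A),F(W))$. The element $E_{ii}\otimes1$ acts on this weight space by $\lambda_i$. By Lemma \ref{trivial}, each $\lambda_i$ is zero in $\kk$.

In particular, each non-zero entry of $\lambda$ has absolute value at least $2$. There are at most $(d+2\ell)/2$ such entries. The number of zero entries is therefore at least
$$n-\ell-d/2\geq(r+1)-\ell.$$
So Lemma \ref{factor} applies in both degrees $r$ and $r+1$.

The morphism $fD$ vanishes on $K_{r+1}$, which contains the $\lambda$-weight space of $C_{r+1}^{Leib}$. By (W1), $fD=0$. Lemma \ref{factor} in degree $r$ gives $f=g\Tr^\ell$ for some $g:P^\ell_r\to\nabla(\lambda)$. Then $gD\Tr^\ell=fD=0$, and the same lemma in degree $r+1$ gives $gD=0$. If $h$ is the contraction of Lemma \ref{open}, we obtain
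$$f=g(Dh+hD)\Tr^\ell=gh\Tr^\ell D.$$
So $f$ vanishes on $Z_r$, a contradiction.
\end{proof}

\subsection{Vanishing over a commutative ring}

Let $\FF$ be the category of non-commutative sets (see \cite{PR}). Its objects are the sets $\un r$ for $r\geq0$, and its morphisms are maps with a total order on each fibre. A unital algebra defines a functor $\un r\mapsto A^{\otimes r}$ on $\FF$, by multiplying along the fibres. The representable functor $\Z\FF(\un m,-)$ is the multilinear summand of the functor defined by the free ring $\Z\langle x_1,\dots,x_m\rangle$.

\begin{proof}[Proof of Proposition \ref{vanishing} for $\kk$ arbitrary and $F$ constant]
For $r\leq n$, the trace
$$\End(\Z^n)^{\otimes_{\Z} r}\to\Z[\SG_r]$$
is surjective by Lemma \ref{weight}, hence split. Its kernel $L_r$ is a finitely generated free abelian group, and $K_r=L_r\otimes_\Z A^{\otimes r}$ for every $\kk$ and $A$.

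The differentials of $C^{Leib}$ and $P(A)$ are given by matrices with entries in $\Z\FF(\un r,\un{r-1})$ which do not depend on $\kk$ or $A$. Taking multilinear parts for free rings, we obtain a complex
$$\mathcal K_r=L_r\otimes_\Z\Z\FF(-,\un r),\qquad0\leq r\leq n,$$
of projective contravariant functors on $\FF$. By the Yoneda lemma, $K=\mathcal K\otimes_\FF A^{\otimes\bullet}$ in these degrees.

For each $m$, the complex $\mathcal K(\un m)$ consists of finitely generated free abelian groups. Its reduction modulo a prime $p$ is a direct summand of the complex $K$ of the $\mathbb F_p$-algebra $\mathbb F_p\langle x_1,\dots,x_m\rangle$, truncated at degree $n$. By the case of a field, this reduction is exact in degrees less than $n$. This holds for every $p$, so the universal coefficient theorem shows that $\mathcal K$ is exact in degrees less than $n$.

Since its terms are projective, there are maps $h_r:\mathcal K_r\to\mathcal K_{r+1}$ with $Dh_r+h_{r-1}D=\id$ for $r<n$. These identities are preserved by $-\otimes_\FF A^{\otimes\bullet}$. Hence $H_r(K)=0$ for $r<n$.
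\end{proof}

\begin{thebibliography}{99}

\bibitem{Betley} S. Betley, \emph{Homology of $Gl(R)$ with coefficients in a functor of finite degree}, J. Algebra \textbf{150} (1992), 73--86.

\bibitem{Cuvier} C. Cuvier, \emph{Alg\`ebres de Leibnitz: d\'efinitions, propri\'et\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 1--45.

\bibitem{DV} A. Djament and C. Vespa, \emph{Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 395--459.

\bibitem{FP} V. Franjou and T. Pirashvili, \emph{Stable $K$-theory is bifunctor homology (after A. Scorichenko)}, Panor. Synth\`eses \textbf{16}, Soc. Math. France, 2003, 107--126.

\bibitem{FS} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{Goodwillie} T. G. Goodwillie, \emph{On the general linear group and Hochschild homology}, Ann. of Math. (2) \textbf{121} (1985), 383--407.

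\bibitem{HV} E. Hoffbeck and C. Vespa, \emph{Leibniz homology of Lie algebras as functor homology}, arXiv:1401.6139.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

\bibitem{Koike} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989), 57--86.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. \textbf{301}, Springer, 1992.

\bibitem{LP} J.-L. Loday and T. Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. \textbf{296} (1993), 139--158.

\bibitem{LQ} J.-L. Loday and D. Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984), 565--591.

\bibitem{PR} T. Pirashvili and B. Richter, \emph{Hochschild and cyclic homology via functor homology}, $K$-Theory \textbf{25} (2002), 39--49.

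\end{thebibliography}

\end{document}
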